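\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bs}{\boldsymbol}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\renewcommand{\Re}{{\rm Re}}
\newcommand{\Cpos}{\mathbb C^{\Re>0}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\renewcommand{\a}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmb}{\lambda}
\newcommand{\Lmb}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\bv}{{\bs v}}
\newcommand{\bw}{{\bs w}}
\newcommand{\bu}{{\bs u}}
\newcommand{\bmm}{{\bs m}}
\newcommand{\1}{{\bs 1}}
\newcommand{\0}{{\bs 0}}
\newcommand{\matI}{\mathbb I}
\newcommand{\levy}{L\'evy }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
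\title{First passage matrix of a Markov additive process:\\
the Jordan form without counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of D'Auria, Ivanovs, Kella and Mandjes expresses the first passage
matrix of a spectrally negative Markov additive process through the Jordan
chains of its matrix exponent. Their proof depends on a separate count of the
zeros of a determinant, and on a limit in the killing rate. We give a short
proof that needs neither. It rests on one observation: an exponential
functional of the process keeps its mean at all fixed times if and only if it
does so at all first passage times. Multiple zeros, subordinator states and
zero or infinite drift are covered by the same argument, and the number of
zeros is obtained as a corollary.
\end{abstract}

\noindent AMS Subject classification: Primary 60K25; Secondary 60K37, 60G51\\
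Keywords: Markov additive processes; first passage; Jordan chains; fluctuation theory

\section{Introduction}
Markov additive processes (MAPs) with jumps in one direction are standard
models for queues and insurance portfolios in a random environment; see
\cite[Ch.~XI]{APQ}. Such a model is specified by a matrix exponent $F(\a)$,
while its fluctuation identities are written in terms of the matrices
$\Lmb(q)$ and $\Pi(q)$, which describe the state of the environment at first
passage over a level. D'Auria, Ivanovs, Kella and Mandjes
\cite[Thm.~3]{DIKM} showed how to obtain both matrices from the Jordan chains
of $F(\a)-q\matI$ in the right half-plane, with no assumption on
multiplicities. Their result is Theorem~\ref{thm:main} below.

The proof in \cite{DIKM} has two parts. First, the martingale of Asmussen and
Kella \cite{AK} is used to turn each Jordan chain of $F(\a)-q\matI$ into one of
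$-\Lmb(q)$. Second, it must be shown that these chains fill the whole space.
For $q>0$ this is taken from the analysis of the zeros of
$\det(F(\a)-q\matI)$ by Ivanovs, Boxma and Mandjes \cite[Thm.~1]{IBM}. The case
$q=0$ is then reached by a limit, using a further theorem of that paper.
Counting zeros remains the usual route: see \cite{MRS} for a recent
application, and \cite{KZ} for a lattice analogue of the theorem.

Here the second part is replaced by running the first one backwards. We attach
to a sequence of vectors a process $M$, and find that the Jordan chain
equations for $F(\a)-q\matI$ say that $M$ keeps its initial mean at every fixed
time $t$. The equations for $-\Lmb(q)$ and $\Pi(q)$ say the same at every
passage time $\tau_x$. Each statement is equivalent to $M$ keeping its mean at
every $t\wedge\tau_x$, by the Markov property in one direction and dominated
convergence in the other. So the chains correspond one to one, and what
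remains is linear algebra. The killing rate $q\ge0$ stays fixed throughout, and
no stochastic calculus, infinitesimal generator or argument principle is used.

Several ingredients have precedents. The forward half of our
Lemma~\ref{lem:key} is \cite[Lemma~4]{DIKM}, and stopping at $t\wedge\tau_x$ is
the classical device used there as well. The backward half is in substance the
known matrix integral equation for $\Lmb(q)$. That equation has been derived by
generator calculations \cite{Breuer,Rogers}, by embedding \cite{Asm,DM}, and in
\cite{DIKM} from the theorem itself; see \cite{ILT} for its history. For fluid
models, martingale arguments in both directions go back to \cite{BRW,Rogers}.
For lattice models, Gail, Hantler and Taylor \cite{GHT} relate the zeros of the
determinant to bounded solutions of the associated Wiener--Hopf equations.
Coding a Jordan chain as a polynomial is standard in matrix theory \cite{GLR}.
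Our contribution is the single symmetric argument for both halves, and the
resulting proof of the full theorem without a count of zeros.

Section~2 contains the algebra that we need, and Section~3 the theorem and its
proof. We first describe the model and the standard facts about it that will be
used.

\subsection{Spectrally negative MAP}
Let $J$ be an irreducible Markov chain on $E=\{1,\ldots,N\}$ with rate matrix
$Q=(q_{ij})$ and stationary distribution $(\pi_i)$. The level $X$ starts at
$0$. While $J=i$, it moves as a \levy process $X_i$ without positive jumps,
with Laplace exponent $\psi_i$. When $J$ switches from $i$ to $j$, it makes an
independent jump distributed as $U_{ij}\le0$. Put
$\tilde G_{ij}(\a)=\e e^{\a U_{ij}}$, with $U_{ii}=0$, and for $q\geq0$ let
\[
F(\a)=\big(q_{ij}\tilde G_{ij}(\a)\big)_{i,j}+\diag[\psi_1(\a),\ldots,\psi_N(\a)],
\qquad F^q(\a)=F(\a)-q\matI .
\]
These functions are analytic on $\Cpos=\{\a\in\C:\Re(\a)>0\}$. Let $E_+$ be the
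set of states $i$ for which $X_i$ is not a downward subordinator, that is, not
a.s.\ non-increasing. As in \cite{DIKM}, we assume $N_+=|E_+|>0$. A subscript
$+$ restricts a vector or matrix to the rows in $E_+$.

We write $\p_i$ for the law given $J(0)=i$, and $(\F_t)$ for the usual
filtration. The \emph{Markov property} will mean the following: if $T$ is a
stopping time, then given $\F_T$ and on $\{T<\infty\}$, the process
$(X(T+\cdot)-X(T),J(T+\cdot))$ has law $\p_{J(T)}$. By
\cite[Prop.~XI.2.2]{APQ},
\begin{equation}\label{eq:time}
\e_i\big[e^{-qt}e^{\a X(t)};J(t)=j\big]=\big(e^{F^q(\a)t}\big)_{ij},\qquad \a\in\Cpos .
\end{equation}
The asymptotic drift is
$\kappa=\sum_i\pi_i\big(\e X_i(1)+\sum_{j\ne i}q_{ij}\e U_{ij}\big)\in[-\infty,\infty)$.
By \cite[Prop.~XI.2.10]{APQ}, almost surely
\begin{equation}\label{eq:drift}
\lim_{t\to\infty}X(t)=-\infty\ \text{ if }\kappa<0,\qquad
\sup_{t\ge0}X(t)=\infty\ \text{ if }\kappa\ge0 .
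\end{equation}
(The degenerate case of a bounded $X$ is excluded by $N_+>0$. If
$\kappa=-\infty$, truncating the jumps far enough down gives a larger MAP with
finite negative drift.)

\subsection{First Passage Process}
For $x\ge0$ let $\tau_x=\inf\{t\ge0:X(t)>x\}$. On $\{\tau_x<\infty\}$ we have
$X(\tau_x)=x$ and $J(\tau_x)\in E_+$ a.s., and $\tau_0=0$ a.s.\ when
$J(0)\in E_+$ \cite[Thm.~6.5]{Kyp}. Thus $x\mapsto J(\tau_x)$ is a possibly
killed Markov chain on $E_+$. The $N_+\times N_+$ matrix $\Lmb=\Lmb(q)$ and the
$N\times N_+$ matrix $\Pi=\Pi(q)$ are defined as its rate matrix and its
initial laws when $(X,J)$ is killed at rate $q$. Equivalently,
\begin{equation}\label{eq:level}
\e_i\big[e^{-q\tau_x};\tau_x<\infty,\,J(\tau_x)=j\big]=\big(\Pi e^{\Lmb x}\big)_{ij},
\qquad \Pi_+=\matI .
\end{equation}
From now on $q\ge 0$ is fixed. The next two facts are well known, and we
include their short proofs.

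\begin{lemma}\label{lem:spec}
If $q>0$ or $\kappa<0$, then all eigenvalues of $-\Lmb$ lie in $\Cpos$. If
$q=0$ and $\kappa\ge0$, then $\Pi\1_+=\1$, $\Lmb\1_+=\0$, the eigenvalue $0$ is
algebraically simple, and the other eigenvalues of $-\Lmb$ lie in $\Cpos$.
\end{lemma}
\begin{proof}
In the first case $e^{-q\tau_x}\ind{\tau_x<\infty}\to0$ a.s.\ as $x\to\infty$,
because $\tau_x\to\infty$ and, if $\kappa<0$, eventually $\tau_x=\infty$. Hence
$e^{\Lmb x}\to0$, as required.

In the second case all $\tau_x$ are finite, so $\Pi e^{\Lmb x}\1_+=\1$ for all
$x$. This gives $\Pi\1_+=\1$ and $\Lmb\1_+=\0$. The chain $J$ reaches every
$j\in E_+$, and with positive probability $X$ then exceeds its previous
supremum before $J$ leaves $j$. On this event $J(\tau_x)=j$ for an interval of
levels $x$. So $\Lmb$ is an irreducible rate matrix, and the Perron--Frobenius
theorem gives the rest.
\end{proof}

\begin{lemma}\label{lem:sup}
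Let $\overline X(t)=\sup_{s\le t}X(s)$. Then $\e_ie^{c\overline X(t)}<\infty$
for all $i\in E$ and $c,t>0$.
\end{lemma}
\begin{proof}
Take $b>c$. By \eqref{eq:time}, $\e_je^{bX(s)}$ is finite, positive and
continuous in $s$, so it is at least some $\delta>0$ for all $j\in E$ and
$s\le t$. The Markov property at $\tau_x$ gives
$\e_ie^{bX(t)}\ge\delta e^{bx}\,\p_i(\tau_x\le t)$. Hence
$\p_i(\overline X(t)>x)=O(e^{-bx})$.
\end{proof}

\section{Preliminaries}
Let $A(\a)$ be an $n\times n$ matrix function, analytic near $\lmb\in\C$.

\begin{definition}
Vectors $\bv^0,\ldots,\bv^{r-1}\in\C^n$ with \emph{leading vector} $\bv^0\ne\0$
are a \emph{Jordan chain} of $A$ at $\lmb$ if
\begin{equation}\label{eq:chain}
\sum_{l=0}^j\frac1{l!}A^{(l)}(\lmb)\bv^{j-l}=\0,\qquad j=0,\ldots,r-1 .
\end{equation}
\end{definition}
For $A(\a)=\a\matI-B$ these are the ordinary Jordan chains of the matrix $B$.

\begin{definition}
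Let $\det A$ have a zero of finite order $m$ at $\lmb$. Take Jordan chains at
$\lmb$ whose leading vectors form a basis of $\ker A(\lmb)$ and whose lengths
add up to $m$. Write them one after another as the columns of a matrix $V$. Let
$\G$ be block diagonal with, for each chain, an upper Jordan block of the same
size and with eigenvalue $\lmb$. Then $(V,\G)$ is a \emph{Jordan pair} of $A$
at $\lmb$.
\end{definition}
Jordan pairs always exist \cite{GR}. Beyond their definition we need only the
following standard inequality.

\begin{lemma}\label{lem:det}
If $A$ has Jordan chains at $\lmb$ of lengths $r_1,\ldots,r_p$ with linearly
independent leading vectors, then $\det A$ vanishes at $\lmb$ to order at least
$r_1+\cdots+r_p$.
\end{lemma}
\begin{proof}
For each chain form the polynomial $\sum_j\bv^j(\a-\lmb)^j$. Take these as the
first $p$ columns of a square matrix $S(\a)$, and choose constant remaining
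columns so that $\det S(\lmb)\ne0$. By \eqref{eq:chain}, the $l$-th column of
$A(\a)S(\a)$ is divisible by $(\a-\lmb)^{r_l}$ for $l\le p$. Now take
determinants.
\end{proof}

The following notation lets us handle a whole chain as a single null vector.
Given $\lmb$ and $r\geq1$, let $\RR$ be the commutative algebra of polynomials
$\sum_{l<r}a_l\eps^l$ with complex coefficients, multiplied using $\eps^r=0$
and normed by $\sum_l|a_l|$. Expectations of $\RR$-valued variables are taken
coefficient by coefficient. For a scalar or matrix function $f$ analytic near
$\lmb$, put
\[
z=\lmb+\eps,\qquad f(z)=\sum_{l<r}\frac1{l!}f^{(l)}(\lmb)\,\eps^l .
\]
Since it merely truncates the Taylor series, this substitution respects sums,
products and locally uniform limits, and hence matrix exponentials. With
$\bv=\sum_{j<r}\bv^j\eps^j\in\RR^n$, the equations \eqref{eq:chain} read
\[
A(z)\bv=\0 .
\]
Finally, $\|e^{zy}\|=e^{y\,\Re(\lmb)}\sum_{l<r}|y|^l/l!$ for real $y$. So for
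$\lmb\in\Cpos$ there are constants $K,c>0$ with
\begin{equation}\label{eq:bound}
\|e^{zy}\|\le Ke^{c\max(y,0)}\ \text{ for all }y,\qquad
\text{and}\qquad e^{zy}\to0\ \text{ as }y\to-\infty .
\end{equation}

\section{Jordan Normal Form of $\Lmb(q)$}
Let $\lmb_1,\ldots,\lmb_k$ be the distinct zeros of $\det F^q(\a)$ in $\Cpos$;
the proof will show that there are finitely many. Let $(V_i,\G_i)$ be any
Jordan pair of $F^q$ at $\lmb_i$, and set
\[
\begin{array}{lll}
V=[V_1,\ldots,V_k], & \G=\diag[\G_1,\ldots,\G_k] & \text{if }q>0\text{ or }\kappa<0,\\[3pt]
V=[\1,V_1,\ldots,V_k], & \G=\diag[0,\G_1,\ldots,\G_k] & \text{if }q=0\text{ and }\kappa\ge0 .
\end{array}
\]

\begin{theorem}[{\cite[Thm.~3]{DIKM}}]\label{thm:main}
The matrices $V_+$ and $\G$ have size $N_+\times N_+$, the matrix $V_+$ is
invertible, and
\[
\Lmb(q)=-V_+\G V_+^{-1},\qquad \Pi(q)=VV_+^{-1}.
\]
\end{theorem}

The proof rests on the following equivalence.

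\begin{lemma}\label{lem:key}
Let $\lmb\in\Cpos$, $r\ge1$ and $\bv\in\RR^N$. Then
\begin{equation}\label{eq:key}
F^q(z)\bv=\0\quad\Longleftrightarrow\quad
\bv=\Pi\bv_+\ \text{ and }\ (z\matI+\Lmb)\bv_+=\0 .
\end{equation}
Consequently, restriction to $E_+$ and multiplication by $\Pi$ are mutually
inverse bijections between the Jordan chains of $F^q$ at $\lmb$ and the
ordinary Jordan chains of $-\Lmb$ at $\lmb$.
\end{lemma}
\begin{proof}
Let $v_i\in\RR$ be the coordinates of $\bv$, and define
\[
M(t)=e^{-qt}e^{zX(t)}v_{J(t)},\qquad M(\infty)=0 .
\]
By \eqref{eq:bound}, $\|M(t)\|$ is at most a constant times
$e^{c\overline X(t)}$. So $M$ is bounded by a constant on $[0,\tau_x]$, and by
an integrable variable on $[0,t]$ (Lemma~\ref{lem:sup}). For a time $T$ of the
form $t$, $\tau_x$ or $t\wedge\tau_x$, let $\bmm(T)$ be the vector with
coordinates $m_i(T)=\e_iM(T)$.

A Laplace transform may be differentiated under the expectation inside its
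strip of convergence, so \eqref{eq:time} holds with $z$ in place of $\a$.
Together with \eqref{eq:level} and $X(\tau_x)=x$, this gives
\[
\bmm(t)=e^{F^q(z)t}\bv,\qquad \bmm(\tau_x)=\Pi e^{(z\matI+\Lmb)x}\bv_+ .
\]
Consider the statements
\begin{itemize}
\item[(a)] $\bmm(t)=\bv$ for all $t\ge0$;
\item[(b)] $\bmm(\tau_x)=\bv$ for all $x\ge0$;
\item[(c)] $\bmm(t\wedge\tau_x)=\bv$ for all $t,x\ge0$.
\end{itemize}
The left side of \eqref{eq:key} clearly implies (a), and follows from (a) by
differentiating at $t=0$. The right side clearly implies (b), and follows from
(b) by setting $x=0$ and by differentiating the rows in $E_+$ at $x=0$. It
remains to show that (a) and (b) are each equivalent to (c).

(a)$\Rightarrow$(c). On $\{\tau_x\le t\}$ the remaining time is $s=t-\tau_x$.
The Markov property and (a) give, on this event,
\[
\e_i[M(t)\mid\F_{\tau_x}]=e^{-q\tau_x}e^{zx}\,m_{J(\tau_x)}(s)=M(\tau_x).
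\]
Hence $\bmm(t\wedge\tau_x)=\bmm(t)=\bv$.

(b)$\Rightarrow$(c). On $\{t<\tau_x\}$ the remaining height is $y=x-X(t)\ge0$,
and $\tau_x-t$ is the passage time over $y$ of the process restarted at $t$.
The Markov property and (b) give, on this event,
\[
\e_i[M(\tau_x)\mid\F_t]=e^{-qt}e^{zX(t)}\,m_{J(t)}(\tau_y)=M(t).
\]
Hence $\bmm(t\wedge\tau_x)=\bmm(\tau_x)=\bv$.

(c)$\Rightarrow$(a). Let $x\to\infty$. Then $t\wedge\tau_x=t$ eventually, and
dominated convergence applies.

(c)$\Rightarrow$(b). Let $t\to\infty$. On $\{\tau_x<\infty\}$ we have
$t\wedge\tau_x=\tau_x$ eventually. On $\{\tau_x=\infty\}$ the path is bounded
above, so $X(t)\to-\infty$ a.s.\ by \eqref{eq:drift}, and $M(t)\to0=M(\infty)$
by \eqref{eq:bound}. Bounded convergence applies.

This proves \eqref{eq:key}. The last assertion follows by comparing
coefficients of $\eps^j$ and using $\Pi_+=\matI$; in particular,
$\bv^0=\Pi\bv^0_+$ is nonzero exactly when $\bv^0_+$ is.
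\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key} with $r=1$, the zeros of $\det F^q$ in $\Cpos$ are
exactly the eigenvalues of $-\Lmb$ there. So they are finite in number and in
order, and $V,\G$ are well defined. Applying Lemma~\ref{lem:key} to each chain
in $V$, and Lemma~\ref{lem:spec} to the column $\1$ if it is present, we get
\begin{equation}\label{eq:inter}
V=\Pi V_+,\qquad -\Lmb V_+=V_+\G .
\end{equation}
It remains to show that $V_+$, which has $N_+$ rows, is square and invertible.

\smallskip\noindent\underline{Step 1} (the columns are independent).
By \eqref{eq:inter}, $\ker V_+$ is invariant under $\G$. If it is nontrivial,
it contains an eigenvector $\bu$ of $\G$, and then $V\bu=\Pi V_+\bu=\0$. But
$\bu$ is supported on the first positions of the Jordan blocks belonging to one
eigenvalue. So $V\bu$ is a nontrivial combination of the leading vectors of one
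$V_i$, or a nonzero multiple of $\1$. In either case $V\bu\ne\0$, a
contradiction.

\smallskip\noindent\underline{Step 2} (there are at least $N_+$ columns).
Let $n_i$ be the algebraic multiplicity of $\lmb_i$ as an eigenvalue of
$-\Lmb$. By Lemma~\ref{lem:spec},
\[
n_1+\cdots+n_k=N_+-\ind{q=0,\,\kappa\ge0}.
\]
Choose a Jordan basis of the generalized eigenspace of $-\Lmb$ at $\lmb_i$, and
multiply it by $\Pi$. By Lemma~\ref{lem:key} we obtain Jordan chains of $F^q$
of total length $n_i$. Their leading vectors are independent, because
$\Pi_+=\matI$. By Lemma~\ref{lem:det}, $\det F^q$ vanishes at $\lmb_i$ to order
at least $n_i$; that is, $V_i$ has at least $n_i$ columns. Counting the column
$\1$ when it is present, $V$ has at least $N_+$ columns.

\smallskip
Thus $V_+$ is square and invertible, and \eqref{eq:inter} gives both formulas.
\end{proof}

Counting the columns of $V$ now recovers the number of zeros, known from
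\cite[Thms.~1 and~2]{IBM} and \cite[Cor.~5]{DIKM}. Its case $q>0$ was the input
to the original proof.

\begin{corollary}
For every $q\ge0$, the function $\det F^q(\a)$ has exactly
$N_+-\ind{q=0,\,\kappa\ge0}$ zeros in $\Cpos$, counted with multiplicity.
\end{corollary}

\end{document}
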